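\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\raggedbottom
\title[Uniqueness in an unbalanced fast reaction limit]{The threshold for uniqueness in an unbalanced fast reaction limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
$\partial_tu=\Delta u-\ind{D}u^{p+\alpha}/(q\int_0^tu^p\,ds)$,
which arises as the fast reaction limit of a system with one immobile
component. For $\alpha\ge1$ we prove that its weak solution is unique for
all continuous segregated initial data, under Dirichlet or Neumann
conditions, and we give a logarithmic stability estimate. Neither
separation of the initial supports nor positivity of the solution is
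assumed. The range of $\alpha$ is sharp. For every $0<\alpha<1$, in every
dimension $N\ge3$, we construct data for which the weak solution is not
unique and at which the fast reaction limit is discontinuous. The
uniqueness proof rests on an entropy for the linearized system. The
counterexample is an infinite chain of delayed heat pulses.
\end{abstract}
\maketitle

\section{Introduction}

A fast reaction limit is characterized by its limiting equation only if
that equation has a unique solution. When the two components are consumed
at proportional rates, the limit is a Stefan problem, for which uniqueness
is classical; see Hilhorst, van der Hout and Peletier \cite{HHP}.
Iida, Monobe, Murakawa and Ninomiya \cite{IMMN} studied the unbalanced system
\[
\partial_tu_k=\Delta u_k-ku_k^{m_1}v_k^{m_2},\qquad
\partial_tv_k=-ku_k^{m_3}v_k^{m_4},
\]
and found vanishing, moving and stationary interfaces. Tsukamoto
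\cite{T2} has since classified the limits for all $m_i\ge1$. Outside one
critical regime, the limit solves a heat equation or a Stefan problem.

The critical regime is $(m_1,m_2,m_3,m_4)=(p+\alpha,q,p,q+1)$ with
$p,q\ge1$ and $\alpha>0$. There the reaction survives in the limit and
depends on the history of the solution. This was discovered in
\cite{T1} for $\alpha\ge1$. That paper also proves uniqueness among positive
continuous solutions, provided that the support of $u_0$ stays away from both
the boundary and the support of $v_0$. In particular, the two components
may not touch initially. For general data and all $\alpha>0$, the limit is
identified in \cite{T2} as the greatest weak solution. Here we ask whether
there are other weak solutions.

Let $\Omega\subset\R^N$ be a bounded connected domain with $C^2$ boundary.
We impose the homogeneous Dirichlet or Neumann condition on $u_k$, and let
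$\mathcal V$ be $H^1_0(\Omega)$ or $H^1(\Omega)$ accordingly. The data satisfy
\begin{equation}\label{data}
0\le u_0,v_0\in C(\overline\Omega),\qquad u_0v_0\equiv0,\qquad
u_0\not\equiv0,\quad v_0\not\equiv0,
\end{equation}
and $u_0=0$ on $\partial\Omega$ in the Dirichlet case. With
$D=\{x\in\Omega:v_0(x)>0\}$, the limiting problem is
\begin{equation}\label{P}
\partial_tw=\Delta w-\mathcal F[w],\quad w(0)=u_0,\qquad
\mathcal F[w]=\ind{D}\frac{w^{p+\alpha}}{qA_w},\quad A_w=\int_0^tw^p\,ds,
\end{equation}
with the same boundary condition and with $\mathcal F[w]=0$ where $A_w=0$.
Following \cite{T2}, we call $w\ge0$ a \emph{weak solution} if, for all
$0<\tau<T$,
\[
w\in L^\infty(\Omega\times(0,T))\cap C([0,T];L^2)\cap L^2(0,T;\mathcal V)
\cap H^1(\tau,T;L^2),
\]
$\mathcal F[w]\in L^1(\Omega\times(0,T))$, and \eqref{P} holds in the usual
weak form. This class contains the one used in \cite{T1}.
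By \cite[Theorem~1.1(iv) and Lemma~2.1]{T2}, for every $\alpha>0$ the
functions $u_k$ converge in $C([0,T];L^2)$ to the greatest weak solution $u$, and
\begin{equation}\label{known}
\begin{gathered}
\|u(t)\|_2\le\|u_0\|_2,\qquad \iint\mathcal F[u]\le\|u_0\|_1,\\
\iint|\nabla u|^2\le\tfrac12\|u_0\|_2^2,\qquad
\int_\tau^\infty\|\partial_tu\|_2^2\,dt\le\frac{\|u_0\|_2^2}{4\tau}.
\end{gathered}
\end{equation}

Our first result removes every additional hypothesis from the uniqueness
theorem of \cite{T1}.

\begin{theorem}\label{thm:unique}
Let $\alpha\ge1$ and assume \eqref{data}. Then $u$ is the only weak solution
of \eqref{P}. Moreover, let $\tilde u_0$ also satisfy \eqref{data} with the
same $v_0$, and let $\tilde u$ be the corresponding solution. If
$u_0,\tilde u_0\le M_0$ and $\|u_0-\tilde u_0\|_\infty\le\eps\le1/10$, then
\begin{equation}\label{stab}
\sup_{t\ge0}\|u(t)-\tilde u(t)\|_2\le C|\log\eps|^{-\gamma}.
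\end{equation}
Here $\gamma>0$ depends only on $p,\alpha$, and $C$ only on
$p,\alpha,M_0,|\Omega|$.
\end{theorem}

Both conclusions fail for every smaller positive $\alpha$.

\begin{theorem}\label{thm:nonunique}
Let $0<\alpha<1$, $N\ge3$ and $\ell\in\mathbb N$. For every $\Omega$, all
$p,q\ge1$ and either boundary condition, there are $u_0\in C_c^\ell(\Omega)$
and $v_0\in C_c^\infty(\Omega)$ satisfying \eqref{data}, and an open cylinder
$\mathcal O\subset\Omega\times(0,\infty)$, with the following properties.
\begin{enumerate}
\item[(i)] The fast reaction limit $u$ has a positive lower bound on
$\mathcal O$, while another weak solution of \eqref{P} vanishes on $\mathcal O$.
\item[(ii)] There are data $u_{0,n}\uparrow u_0$, convergent in $C^\ell$,
whose fast reaction limits all vanish on $\mathcal O$.
\end{enumerate}
\end{theorem}

Thus, for $N\ge3$, problem \eqref{P} is uniquely solvable for all data
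exactly when $\alpha\ge1$. We do not decide uniqueness for $0<\alpha<1$ and
$N\le2$, and we do not claim that the modulus in \eqref{stab} is optimal.

The obstacle to uniqueness is that $A_w$ vanishes at $t=0$. A tiny early
perturbation can change $A_w$ by a large factor, and Gronwall's inequality
cannot be started. We therefore add a small positive amount $\eta$ to the
data and bound the logarithmic derivative of the solution $z$ with respect
to $\eta$. We use a convex entropy of ratios of solutions of the linearized
system, an idea familiar from the general relative entropy method \cite{MMP}.
Our entropy also involves $t\,\partial_t\log z$, the quantity appearing in
the Li--Yau inequality \cite{LY}. No pointwise bound on it is needed, since
the terms it produces are absorbed by the classical ground state inequality.

For $\alpha<1$, a layer of $D$ stops a heat pulse completely if $A_w=0$
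there, but is almost transparent if $A_w$ is large. We build a sequence of
sources enclosed by such layers, in which each stage, once open, opens the
next larger one. The pulses are delayed in thin tubes. This use of
dimension at least three recalls the example of Cranston and McConnell \cite{CM}.

Section~\ref{sec:prelim} contains a comparison lemma and shows that all weak
solutions are positive when $\alpha\ge1$. The entropy is constructed in
Section~\ref{sec:entropy} and used in Section~\ref{sec:unique} to prove
Theorem~\ref{thm:unique}. Sections~\ref{sec:pulses} and \ref{sec:nonunique}
are devoted to Theorem~\ref{thm:nonunique}.

\section{Comparison, energy estimates, and positivity}\label{sec:prelim}

Linear parabolic theory is used as in \cite{LSU}. Put $r=p+\alpha$. For a
bounded open set $G$ and $0\le a\in L^\infty(G)$, consider
\begin{equation}\label{S}
\partial_tz=\Delta z-\mathcal R,\qquad \partial_tA=z^p,\qquad
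\mathcal R=a\frac{z^r}{A}=az^\alpha V,\quad V=\frac{z^p}{A}.
\end{equation}
The data at the initial time $t_0$ are a pair $(z(t_0),A(t_0))$ of nonnegative
functions. Sub- and supersolutions satisfy the second equation exactly and
the first as a weak inequality. They have the regularity of weak solutions,
with $H^1(G)$ in place of $\mathcal V$. A subsolution with zero boundary
values remains a subsolution when extended by zero.

We call a solution \emph{regular} if $A(t_0)$ has a positive lower bound.
The nonlinearity is then Lipschitz, so there is a unique global regular
solution for bounded $z(t_0)$ and homogeneous Dirichlet, Neumann or Robin
conditions. Integrating the equation for $v_k$ shows that $u_k$ is the
regular solution with $a=\ind{D}/q$ and $A(0)=1/(qkv_0^q)$ on $D$.

Multiplying \eqref{S} by $z$ and by $t\,\partial_tz$, as in
\cite[Lemma~2.1]{T2}, we obtain for regular solutions with $t_0=0$
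\begin{equation}\label{energy}
\begin{gathered}
\iint\mathcal R\le\|z(0)\|_1,\qquad
\iint(|\nabla z|^2+z\mathcal R)\le\tfrac12\|z(0)\|_2^2,\\
\iint t\Big((\partial_tz)^2+\frac{az^{1+\alpha}V^2}{r+1}\Big)\le\tfrac14\|z(0)\|_2^2 .
\end{gathered}
\end{equation}
Let $\theta=1/(2p+4)$. Where $z>A^\theta$ we have $1\le A^{1/2}z^2V$.
Since $V\,dt=dA/A$, it follows that, at each $x$ and on any time interval,
\begin{equation}\label{smallA}
\int_{\{A\le\eta\}}z^\beta V\,dt\le\frac{\eta^{\theta\beta}}{\theta\beta}
+\eta^{1/2}\int z^{2+\beta}V^2\,dt\qquad(\beta,\eta>0).
\end{equation}

The next lemma is a quantitative version of \cite[Lemma~5.1]{T1}.

\begin{lemma}\label{lem:comp}
Let $(z_1,A_1)$ be a subsolution and $(z_2,A_2)$ a supersolution in
$G\times(t_0,t_1)$. Assume that $A_2>0$ and $z_2^r\le CA_2^{1+1/p}$ where
$a>0$. Assume also that $z_1\le z_2$ on $\partial G$, or that both satisfy
the same Neumann or Robin condition. Then
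\[
\sup_t\|(z_1-z_2)_+(t)\|_{p+1}\le C'\|(z_1-z_2)_+(t_0)\|_{p+1}
+C'\|(A_1^{1/p}-A_2^{1/p})_+(t_0)\|_{p+1}.
\]
\end{lemma}

\begin{proof}
Set $P=(z_1-z_2)_+$ and $S=(A_1^{1/p}-A_2^{1/p})_+$. Minkowski's inequality
gives $S(x,t)\le S(x,t_0)+\|P(x,\cdot)\|_{L^p(t_0,t)}$. Almost everywhere on
$\{P>0,\ a>0\}$,
\[
\frac{z_2^r}{A_2}-\frac{z_1^r}{A_1}\le z_2^r\Big(\frac1{A_2}-\frac1{A_1}\Big)
\le\frac{pz_2^r}{A_2^{1+1/p}}\,S\le pCS.
\]
Test the difference of the two inequalities with $P^p$ and apply Gronwall's lemma.
\end{proof}

The hypothesis on $z_2$ holds for regular solutions. For $\alpha\ge1$ it
also holds whenever $z_2^p/A_2$ is bounded. We now verify this for all weak
solutions away from $t=0$.

\begin{lemma}\label{lem:pos}
Let $\alpha\ge1$, and let $w$ be a weak solution of \eqref{P}. Then $A_w>0$
and $w^p/A_w$ is bounded on $\Omega\times(h,T)$ for all $0<h<T$.
\end{lemma}

\begin{proof}
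Let $(\lambda_1,\phi)$ be the principal eigenpair of $-\Delta$ for the given
boundary condition. Put $d\mathfrak m=\phi^2dx$, normalized by
$T\mathfrak m(\Omega)=1$. The operator
$\mathcal L=\phi^{-2}\operatorname{div}(\phi^2\nabla)$ generates a conservative
Markov semigroup on $L^2(\mathfrak m)$, and
\begin{equation}\label{IU}
\|e^{t\mathcal L}\|_{L^1(\mathfrak m)\to L^\infty}\le Ct^{-(N+2)/2}\qquad(0<t\le T);
\end{equation}
see \cite[Sections~2.4 and~4.6]{Davies}. Fix a small $\tau>0$, and set
$\omega=w/\phi$ and $V=w^p/A_w=\omega^p/A_\omega$. Since $w$ is subcaloric,
\eqref{IU} gives $\omega\le C$ for $\tau\le t\le T$. It suffices to bound
$\omega$ from below for $6\tau\le t\le T$.

With $V_\eta=w^p/(A_w+\eta)$ we have
$\partial_t(w^2V_\eta)=(p+2)wV_\eta\partial_tw-w^2V_\eta^2$. Multiply by the
square of a cutoff in time, integrate, and let $\eta\downarrow0$. This gives
$wV\in L^2(\Omega\times(\tau,T))$. Hence, by \eqref{smallA},
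\begin{equation}\label{smallA2}
\int_\tau^T\!\!\int\ind{\{A_\omega\le\eta\}}\,\omega V\,d\mathfrak m\,dt
\le C\eta^\theta\qquad(0<\eta<1).
\end{equation}

Let $0<\eps<\mu\le1/2$ and $y=\log_+(\mu/(\omega+\eps))$. Since $\alpha\ge1$,
we have $\partial_t\omega-\mathcal L\omega\ge-C(1+V)\omega$. Therefore, weakly,
\begin{equation}\label{logeq}
\partial_ty-\mathcal Ly+|\nabla y|^2\le
F:=C(1+V)\frac{\omega}{\omega+\eps}\ind{\{\omega<\mu\}}.
\end{equation}
Let $m(\mu,t_1)$ be the $d\mathfrak m\,dt$-measure of
$\{\omega<\mu,\ t_1<t<T\}$. Suppose that $\tau\le t_1<t_1+2\delta<T$ and
$m=m(\mu,t_1)>0$. Let $E$ be the set of $x$ at which $\omega<\mu$ during more
than half of $(t_1,t_1+\delta)$. Then $\mathfrak m(E)\le2m/\delta$.
Consider times $t>t_1+\delta$. Outside $E$ we have $A_\omega\ge\mu^p\delta/2$,
so that $V\le2/\delta$ where $\omega<\mu$. On $E$ we use
$\int V\ind{\{A_\omega>\eta\}}dt\le\log(1+C/\eta)$ together with
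\eqref{smallA2}, taking $\eta=(\eps m)^{1/\theta}$. Altogether,
\begin{equation}\label{Fbound}
\int_{t_1+\delta}^T\int F\,d\mathfrak m\,dt\le\frac{Cm}{\delta}\log\frac1{\eps m}.
\end{equation}

First take $\mu=1/2$ and integrate \eqref{logeq} against a cutoff in time.
We get $\int_{2\tau}^T\!\int|\nabla y|^2d\mathfrak m\,dt\le C|\log\eps|$. As
$\eps\to0$, the quotient $y/|\log\eps|$ tends to $\ind{\{\omega=0\}}$, and its
spatial gradient tends to zero. So this indicator is independent of $x$. In a
ball compactly contained in $\{u_0>0\}$, the function $w$ is caloric and hence
positive. Thus $\omega>0$ almost everywhere for $t>2\tau$.

Next let $s=1+1/(N+2)$. By \eqref{IU}, the Duhamel operator of $\mathcal L$ maps
$L^1$ into $L^s$ in space-time. Apply this to \eqref{logeq} with a cutoff that
rises from $0$ to $1$ on $(t_1+\delta,t_1+2\delta)$. Using \eqref{Fbound} and
Chebyshev's inequality, and absorbing $\log(1/m)$ into a power of $m$, we find
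$\varsigma>0$ such that
\begin{equation}\label{DG}
m(\mu',t_1+2\delta)\le
C\Big(\frac{|\log\eps|}{\delta\log(\mu/(\mu'+\eps))}\Big)^s
m(\mu,t_1)^{1+\varsigma}\qquad(\mu'+\eps<\mu).
\end{equation}
We run De Giorgi's iteration twice, with $2\delta=2^{-i}\tau$ at step $i\ge0$.
In the first run, start at $t_1=2\tau$ and take $\mu'=\eps=\mu^2$. Then
\eqref{DG} gives $m_{i+1}\le C^{i+1}m_i^{1+\varsigma}$. Since $\omega>0$ almost
everywhere, we can fix the first level $\mu_0$ so small that
\[
m(\mu_0^{2^J},4\tau)\le2^{-(1+\varsigma)^J}\qquad(J\ge0).
\]
In the second run, put $\mu_*=\mu_0^{2^J}$, start at $t_1=4\tau$, and use the
levels $\mu_*(1+2^{-i})/2$ with $\eps=2^{-i-3}\mu_*$. Now
$m_{i+1}\le C^{i+1}2^{sJ}m_i^{1+\varsigma}$, with $C$ independent of $J$. Hence
$m_i\to0$ provided that $m_0\le c2^{-sJ/\varsigma}$, which is true for large $J$.
We conclude that $\omega\ge\mu_*/2$ for $6\tau\le t\le T$.
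\end{proof}

\section{A convex entropy}\label{sec:entropy}

In this section $\alpha\ge1$, and constants depend only on $p$ and $\alpha$.
Set $\nu=(1+\alpha)/p$ and $Y_*=\frac32(1+\alpha)$. Let $g$ be the convex
function with $\min g=1$ and
\[
g'(X)=\begin{cases}-5/4,&X\le0,\\ (X-5)/4,&0\le X\le2,\\
5/4-2Y_*/(X+Y_*-2),&X\ge2.\end{cases}
\]
We also put
\[
\vartheta(X)=\tfrac12\min\{X_+,1\},\qquad
\lambda(Y)=e^{-5/(2p)}\max\{1,Y_*/Y\}^\nu\quad(Y>0).
\]
Given $0<\eps\le1/6$, let $m=1+\eps/2$. For $\rho\ge0$ and $y\ge1$, define
$\Phi(\rho,y)\ge y$ by
\[
\rho=(\Phi-y)(\Phi+y)^{m-1}.
\]
Thus $\Phi$ is a perturbation of $\rho+y$ that grows sublinearly in $\rho$.

\begin{lemma}\label{lem:Phi}
We have $\frac12\rho^{1/m}\le\Phi\le y+\rho^{1/m}$, $\Phi_\rho>0$,
$1-\eps\le\Phi_y\le1$ and $m\rho\Phi_\rho+y\Phi_y=\Phi$. As quadratic forms,
\begin{equation}\label{HessPhi}
D^2\Phi+\eps(d\Phi)^2\ge(d\Phi_y)^2/(2\eps).
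\end{equation}
In particular, $e^{\eps\Phi}$ is convex.
\end{lemma}

\begin{proof}
Write $\mu=\eps/2$ and $H=\Phi+y+\mu(\Phi-y)\ge2$. Then
$\Phi_y=1-2\mu(\Phi-y)/H$, and the first assertions follow from the definition
and its homogeneity. Differentiating the definition twice gives
\[
HD^2\Phi=2\mu\big((dy)^2-(d\Phi)^2\big)
+\mu(1-\mu)\frac{\Phi-y}{\Phi+y}(d\Phi+dy)^2 .
\]
Also $d\Phi_y=4\mu(\Phi\,dy-y\,d\Phi)/H^2$. With $\kappa=2\mu/H\le\mu$, we obtain
\[
D^2\Phi+2\kappa(d\Phi)^2\ge\kappa\big((dy)^2+(d\Phi)^2\big)\ge(d\Phi_y)^2/(4\kappa).
\qedhere
\]
\end{proof}

For $\zeta=(\rho,X)\in[0,\infty)\times\R$, define
\[
F(\zeta)=\Phi(\rho,g(X)),\qquad\Psi=e^F,\qquad W=(2+\vartheta(X))\Psi+\Psi_X .
\]

\begin{lemma}\label{lem:entropy}
If $\eps$ is sufficiently small, then $W>0$ and
\begin{equation}\label{HessPsi}
(dW)^2\le4W\,D^2\Psi\qquad(X\ne0,1,2).
\end{equation}
Moreover, for all $\zeta=(\rho,X)$ and $\bar\zeta=(\bar\rho,\bar X)$ with
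$Y:=\bar X+1/p>0$,
\begin{equation}\label{exchange}
\begin{aligned}
\mathcal E:={}&\nabla\Psi(\zeta)\cdot(\bar\zeta-\zeta)
-\frac{2+\vartheta(X)}p\Psi(\zeta)-\frac{\alpha-1}p\,\zeta\cdot\nabla\Psi(\zeta)\\
&+\lambda(Y)\nabla\Psi(\bar\zeta)\cdot(\zeta-\bar\zeta)
+\Big(\lambda(Y)\frac{\nu X}Y+\lambda'(Y)(X-\bar X)\Big)\Psi(\bar\zeta)\le C,
\end{aligned}
\end{equation}
where $\lambda'(Y_*)$ is taken to be zero.
\end{lemma}

\begin{proof}
Let $n=2+\vartheta+g'\ge3/4$. We claim that
\begin{equation}\label{15/4}
n+\frac{(n')^2}{ng''}\le\frac{15}4,
\end{equation}
the quotient being zero for $X<0$, where $n=3/4$. On $(0,1)$ the left side is
$n+9/(4n)$ with $3/4\le n\le3/2$. On $(1,2)$ it is $n+1/(4n)<2$. For $X>2$ it
is $n+g''/n$, where $n=15/4-2Y_*/(X+Y_*-2)\ge1$ and $g''\le2Y_*/(X+Y_*-2)$.
This proves \eqref{15/4}.

Write $W=\tilde n\Psi$, where $\tilde n=2+\vartheta+\Phi_yg'\ge3/4$ and
$|\tilde n-n|\le5\eps/4$. By Lemma~\ref{lem:Phi},
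\begin{align*}
dW/\Psi&=\tilde n\,dF+(\vartheta'+\Phi_yg'')\,dX+g'\,d\Phi_y,\\
D^2\Psi/\Psi&\ge(1-\eps)\big((dF)^2+g''(dX)^2\big)+(d\Phi_y)^2/(2\eps).
\end{align*}
The Cauchy--Schwarz inequality and \eqref{15/4} give
$(dW)^2\le(15/4+O(\eps))W\,D^2\Psi$. Hence \eqref{HessPsi} holds for small $\eps$.

We turn to \eqref{exchange}. Let $\delta=F(\zeta)-F(\bar\zeta)$ and
$B(X_1,X_2)=g(X_1)-g(X_2)-g'(X_2)(X_1-X_2)\ge0$. Convexity of $e^{\eps\Phi}$ yields
\[
\nabla F(\bar\zeta)\cdot(\zeta-\bar\zeta)\le
\frac{e^{\eps\delta}-1}\eps-(1-\eps)B(X,\bar X),
\]
and likewise with $\zeta$ and $\bar\zeta$ interchanged. Since
$Xg'(X)\ge g(X)-g(0)$, we also have $\zeta\cdot\nabla F\ge F/m-g(0)$. Thus
\[
\frac{\alpha-1}p\,\zeta\cdot\nabla\Psi\ge M\Psi-C_M,
\]
where $M=0$ if $\alpha=1$, and $M\ge0$ is arbitrary if $\alpha>1$. It follows that
$\mathcal E\le C_M+\lambda\Psi(\bar\zeta)\,[h_\eps(\lambda,P)+Q]$, where
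$\lambda=\lambda(Y)$ and
\begin{align*}
h_\eps(\lambda,P)&=\sup_{\delta\in\R}\Big\{\frac{e^{\eps\delta}-1}\eps
\Big(1-\frac{e^{(1-\eps)\delta}}\lambda\Big)-\frac{Pe^\delta}\lambda\Big\},\\
P&=(2+\vartheta(X))/p+(1-\eps)B(\bar X,X)+M,\\
Q&=\nu X/Y+(\lambda'/\lambda)(X-\bar X)-(1-\eps)B(X,\bar X).
\end{align*}
We show that $h_\eps+Q\le0$. The function $h_\eps$ is nonincreasing in $P$.
As $\eps\to0$, it converges locally uniformly on $\{\lambda>0,\ P\ge0\}$ to
\[
h_0(\lambda,P)=-P+\sup_{s\in\R}s(1-e^{s-s_0}),\qquad s_0=P+\log\lambda,
\]
because the suprema are attained in a common bounded interval.

If $Y<Y_*$, then
\begin{equation}\label{Qsmall}
Q\le\nu\bar X/Y=\nu-\nu/(pY).
\end{equation}
If $Y\ge Y_*$, then $\bar X\ge2$, and $Q\le\nu$ for $X\le\bar X$. For $X>\bar X$,
put $v=(X+Y_*-2)/(\bar X+Y_*-2)$, so that $B(X,\bar X)=2Y_*(v-1-\log v)$.
Maximizing over $v$, we get for $Y\ge Y_*$ and all $X$
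\begin{equation}\label{Qlarge}
Q\le\nu+c\log\frac c{c-t}-t,\qquad c=2(1-\eps)Y_*,\quad t=\frac{\nu(\bar X+Y_*-2)}Y.
\end{equation}
Here $t\le4Y_*/3$ and $c\ge5Y_*/3$. So $Q$ is bounded above in all cases.

For small $Y$ we have $\lambda\ge1$ and
$h_\eps\le(\lambda^{\eps/(1-\eps)}-1)/\eps\le CY^{-1/2}$, uniformly for small
$\eps$. By \eqref{Qsmall}, there is $Y_1>0$, independent of $M$ and $\eps$, such
that $h_\eps+Q\le0$ for $Y\le Y_1$. For $Y\ge Y_1$, the value $\lambda$ stays in
a compact subset of $(0,\infty)$. If $\alpha>1$, we finish by choosing first $M$
large and then $\eps$ small, since $h_0(\lambda,M)\to-\infty$ as $M\to\infty$.

Now let $\alpha=1$, so that $\nu=2/p$ and $Y_*=3$. Suppose first that
$Y_1\le Y<3$. We use $P\ge2/p$. For $P=2/p$ we have
$s_0=\frac2p\log(Y_0/Y)\ge-\frac12$, where $Y_0=3e^{-1/4}$. When $s_0\ge-\frac12$,
\[
\sup_ss(1-e^{s-s_0})\le s_0^2/3 .
\]
Indeed, only $s$ between $0$ and $s_0$ matter, and there
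$|1-e^{s-s_0}|\le\frac43|s-s_0|$. The maximum of $Y\log^2(Y_0/Y)$ on $(0,3]$ is
$12e^{-9/4}$. Hence \eqref{Qsmall} gives
\[
h_0(\lambda,2/p)+Q\le\frac{16e^{-9/4}-2}{p^2Y}\le-\frac1{10p^2}.
\]

Finally suppose that $Y\ge3$. Then $\vartheta(X)+B(\bar X,X)\ge\frac12$. This is
clear for $X\ge1$. For $X\le1$ it follows from
$B(\bar X,X)\ge B(2,X)=(2-X_+)^2/8$. Thus $P\ge(1-\eps)\frac5{2p}$, while
$h_0(\lambda,\frac5{2p})=-\frac5{2p}$. In \eqref{Qlarge} we now have
$t=2(\bar X+1)/(p\bar X+1)\le2/\sqrt p$. The function
$t^{-2}(c\log\frac c{c-t}-t)$ is increasing, so
\[
Q\le\frac1p\,c\log\frac c{c-2}\longrightarrow\frac{6\log(3/2)}p<\frac{2.44}p
\qquad(\eps\to0).
\]
In both ranges of $Y$ the inequality $h_\eps+Q\le0$ therefore holds for small $\eps$.
\end{proof}

We fix such an $\eps$, and with it the exponent $m>1$ and the functions $\Psi$ and $W$.

\section{The entropy estimate and proof of the uniqueness theorem}\label{sec:unique}

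Let $\alpha\ge1$ and $a=\ind{D}/q$. To work with solutions that are positive up
to the boundary, we impose the Robin condition $\partial_{\mathbf n}z+jz=0$,
where $j\ge0$ and $\mathbf n$ is the outward normal. Choose
$\psi\in C^2(\overline\Omega)$ satisfying this condition and $1\le\psi\le2$. A
suitable function of the distance to $\partial\Omega$ will do.

\begin{lemma}\label{lem:key}
Let $f\in W^{2,s}(\Omega)$ for all $s<\infty$ satisfy the Robin condition, with
$0\le f\le M_0$, $af=0$ and $\Delta f\in L^\infty$. Put
$K=1+\|\Delta f\|_\infty+\|\Delta\psi\|_\infty$. Let $z^\eta$ be the regular
solution with data $(f+\eta\psi,\ \eta^{p+1}/K)$. Then
\[
\|z^\eta(t)-z^{\eta'}(t)\|_2^2\le C|\log\eta|^{1-m}
\qquad(0<\eta'<\eta\le\tfrac12,\ t\ge0),
\]
where $C$ depends only on $p,\alpha,M_0,|\Omega|$.
\end{lemma}

\begin{proof}
Write $(z,A)$ for the solution. It is nondecreasing in $\eta$, and $z$ has a
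positive lower bound on each $\overline\Omega\times[0,T]$. Taking difference
quotients shows that its derivatives in $\eta$ and in $t$ are bounded
variational solutions of the linearized system. Set $\xi=\partial_tz/z$,
$b=\mathcal R/z$, $\tau=\eta/K$, $\Lambda=\frac12|\log\eta|^m$, and
\[
\rho=\Lambda\frac{\eta\,\partial_\eta z}z,\quad
\bar\rho=\Lambda\frac{\eta\,\partial_\eta A}{pA},\quad
X=(t+\tau)\xi,\quad Y=\frac{(t+\tau)V}p,\quad\bar X=Y-\frac1p .
\]
Then $\zeta=(\rho,X)$ and $\bar\zeta=(\bar\rho,\bar X)$ satisfy
\begin{equation}\label{lin}
\begin{aligned}
\partial_t\zeta&=z^{-2}\operatorname{div}(z^2\nabla\zeta)+pb(\bar\zeta-\zeta)
-(\alpha-1)b\zeta+(0,\xi+b),\\
\partial_t\bar\zeta&=V(\zeta-\bar\zeta),
\end{aligned}
\end{equation}
with $\partial_{\mathbf n}\zeta=0$ on $\partial\Omega$. Define
\[
E(t)=\int_\Omega\Big(z^2\Psi(\zeta)+pa\,z^{1+\alpha}\lambda(Y)\Psi(\bar\zeta)\Big)dx .
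\]
We differentiate $E$ using \eqref{lin}. The chain rule is valid because
$\nabla X=0$ almost everywhere on level sets of $X$, and similarly for
$\partial_tY$. Note that $az^{1+\alpha}V=z^2b$ and $(1+\alpha)\xi/V=\nu X/Y$.
Since $\vartheta(X)\xi\ge0$, we also have
\[
2\xi\Psi+(\xi+b)\Psi_X\le(\xi+b)W-b(2+\vartheta)\Psi .
\]
With $\mathcal E$ as in \eqref{exchange}, we obtain
\[
E'\le\int_\Omega z^2\Big((\xi+b)W-\sum_iD^2\Psi[\partial_i\zeta,\partial_i\zeta]\Big)dx
+p\int_\Omega z^2b\,\mathcal E\,dx .
\]
Now $z(\xi+b)=\Delta z$. Integration by parts gives the ground state inequality
\[
\int_\Omega z^2(\xi+b)W\le-\int_\Omega\big(W|\nabla z|^2+z\nabla z\cdot\nabla W\big)
\le\int_\Omega z^2\frac{|\nabla W|^2}{4W}.
\]
By Lemma~\ref{lem:entropy}, $E'\le C\int z\mathcal R\,dx$. Hence
$E(t)\le E(0)+C$ by \eqref{energy}.

At $t=0$ we have $|\tau\Delta z/z|\le1$. Where $a>0$, we have $z=\eta\psi$,
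$Y=\psi^p/p$ and $\tau b=a\eta^{\alpha-1}\psi^{r-1}$. So $X$ is bounded, and so are
$\bar X$ and $\lambda(Y)$ where $a>0$. Since $\rho,\bar\rho\le2\Lambda$,
Lemma~\ref{lem:Phi} bounds both values of $\Psi$ in $E(0)$ by $C/\eta$. This
controls the second term of $E(0)$, and also the first term where
$z\le\sqrt\eta$. Where $z>\sqrt\eta$, we have $\rho\le2\Lambda\sqrt\eta\le C$.
Thus $E(0)\le C$.

Since $\rho\le C\Psi(\zeta)$, we conclude that
\[
\partial_\eta\int_\Omega z^2\,dx=\frac2{\eta\Lambda}\int_\Omega z^2\rho\,dx
\le\frac C{\eta|\log\eta|^m}.
\]
Integrate in $\eta$, and use $m>1$ and
$(z^\eta-z^{\eta'})^2\le(z^\eta)^2-(z^{\eta'})^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\eps$ now be as in the theorem, and let $w$ and $\tilde w$ be arbitrary weak
solutions with data $u_0$ and $\tilde u_0$. Let $\hat u$ be the heat flow of $u_0$.
Choose $s>0$ with $\|\hat u(s)-u_0\|_\infty\le\eps/2$, and a smooth function
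$\Theta$ with $(x-\frac72\eps)_+\le\Theta(x)\le(x-\frac52\eps)_+$. Then
$f=\Theta(\hat u(s))$ satisfies
\[
(u_0-4\eps)_+\le f\le(u_0-2\eps)_+ .
\]
Lemma~\ref{lem:key} applies to $f$ with $j=0$ in the Neumann case. In the
Dirichlet case $f$ vanishes near $\partial\Omega$, and the lemma applies with
every $j$.

Let $Z_j^\delta$ be the regular Robin solution with data $(f+\delta,\delta)$.
By Lemma~\ref{lem:comp}, $w\le z^{5\eps}$ and $\tilde w\le z^{5\eps}$. Also
$z^{\eta'}\le Z_j^\delta$ for small $\eta'$. Therefore
\begin{equation}\label{squeeze}
\|(w-Z_j^\delta)_+(t)\|_2^2\le C|\log\eps|^{1-m}.
\end{equation}
In the Dirichlet case, let $j\to\infty$. The energy estimate also bounds
$j\int\!\int_{\partial\Omega}(Z_j^\delta)^2$. By compactness and uniqueness,
$Z_j^\delta$ converges in $L^2(\Omega\times(0,T))$ to the regular Dirichlet
solution with the same data. In either case, \eqref{squeeze} thus holds for the
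regular solution $Z^\delta$ with the boundary condition of \eqref{P}.

On $\operatorname{supp}f$ we have $u_0,\tilde u_0\ge f+\eps$, and this set has
positive distance from $D$. Duhamel's formula and the Gaussian bound for the heat
kernel show that $\tilde w(h)\to\tilde u_0$ uniformly on $\operatorname{supp}f$
as $h\downarrow0$. Hence $f\le\tilde w(h)$ for small $h$. By Lemma~\ref{lem:pos},
we may apply Lemma~\ref{lem:comp} to $Z^\delta$ and
$(\tilde w,A_{\tilde w})(\cdot+h)$. It gives
\[
\|(Z^\delta(t)-\tilde w(t+h))_+\|_2\longrightarrow0\qquad(\delta\downarrow0).
\]
Letting $\delta\downarrow0$ and then $h\downarrow0$ in \eqref{squeeze}, we find
$\|(w-\tilde w)_+(t)\|_2^2\le C|\log\eps|^{1-m}$. The same $f$ serves when $w$ and
$\tilde w$ are interchanged. This proves \eqref{stab} with $\gamma=(m-1)/2$ for
arbitrary weak solutions. Taking $\tilde u_0=u_0$ and $\eps\downarrow0$ gives uniqueness.
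\end{proof}

\section{Finite propagation and delayed pulses}\label{sec:pulses}

From now on $0<\alpha<1$ and $N\ge3$. Finite propagation for the fast reaction
limit was proved in \cite[Theorem~1.3]{T2}. We need the following version for
subsolutions.

\begin{lemma}\label{lem:finite}
Let $(w,A)$ be a subsolution of \eqref{S} in $B_\varrho(x_0)\times(t_0,t_1)$,
with constant coefficient $a_0$ and with $w=A=0$ at $t_0$. Then $w=0$ on
$B_{\varrho/2}(x_0)\times(t_0,t_1)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $w\le U$ and $a_0\varrho^2\ge C_0U^{1-\alpha}(t_1-t_0)$;
\item[(ii)] $w\le Ue^{-c|t-T|}$ for some $T$, and $a_0\varrho^2\ge C_cU^{1-\alpha}$.
\end{enumerate}
The constant $C_0$ depends only on $N,p,\alpha$, and $C_c$ in addition on $c>0$.
\end{lemma}

\begin{proof}
Let $\beta=1/(1-\alpha)$, $\tau=t_1-t_0$ and $\chi(s)=\eta\log(1+e^{s/\eta})$ with
$0<\eta<1$. This function is log-concave, with $0<\chi'\le1$ and $\chi\ge s_+$. Put
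\[
\bar w=U\chi\Big(\frac{4|x-x_0|^2}{\varrho^2}+\frac{t-t_0}\tau-2\Big)^\beta,\qquad
\bar A=\int_{-\infty}^t\bar w^p\,ds .
\]
By log-concavity, $\bar w^p/\bar A\ge p\beta\chi'/(\tau\chi)$ and
$\chi\chi''\le(\chi')^2$. Since $\chi\le4$ in the cylinder,
\[
\Delta\bar w\le CU\varrho^{-2}\chi^{\beta-2}\chi',\qquad
a_0\bar w^r/\bar A\ge p\beta a_0U^\alpha\tau^{-1}\chi^{\beta-2}\chi' .
\]
Also $\partial_t\bar w\ge0$. In case (i), $\bar w$ is therefore a positive
supersolution, and $\bar w\ge U$ on the lateral boundary. Apply
Lemma~\ref{lem:comp} and let $\eta\downarrow0$.

In case (ii), apply (i) on successive unit time intervals, in small balls. If
$w\le U_i$ on the $i$th interval, the ball on which $w$ vanishes loses at most
$(C_0U_i^{1-\alpha}/a_0)^{1/2}$ in radius. These losses sum to at most $\varrho/2$.
\end{proof}

Write $x=(x_1,x')$, and let $e^{t\Delta_G}$ be the Dirichlet heat semigroup of an
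open set $G$, extended by zero. Consider a tube and its lateral wall,
\[
Z=\{x_1<0,\ |x'|<\eps\},\qquad\Sigma=\{x_1\le0,\ |x'|=\eps\}.
\]
Let $\varphi>0$ be a principal Dirichlet eigenfunction of $\{|x'|<\eps\}$, with
eigenvalue $\kappa^2$. Let $\pi$ be the measure $\varphi(x')\,dx'$ on the mouth
$\{x_1=0,\ |x'|<\eps\}$, and set $P=e^{t\Delta_{\R^N\setminus\Sigma}}\pi$.

\begin{lemma}\label{lem:pulse}
Along a sequence $\eps\to0$, the function $\varphi$ can be normalized so that
\begin{gather}
P\le2\max\{1,\varrho^{-N-2}\}\quad\text{if }\varrho:=(|x|^2+t)^{1/2}\ge2\eps,\label{Pup}\\
\int_0^1\!\!\int_{B_2}\min\{P,1\}\,dx\,dt\ge c_0=c_0(N)>0.\label{Plow}
\end{gather}
Moreover, let $T\ge1$, and let $\eps$ be small depending on $T$. There are a bounded
function $f^0\ge0$ on $Z$ with bounded support and a probability density $J$ on
$(0,\infty)$ such that $\int_T^{T+1}J\ge\frac12$, $\int Je^{|s-T|}ds\le3$, and
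\begin{equation}\label{Duhamel}
e^{t\Delta_G}f^0=e^{t\Delta_Z}f^0+\int_0^tJ(s)\,e^{(t-s)\Delta_G}\pi\,ds
\end{equation}
for every open set $G\subset\R^N\setminus\Sigma$ containing $Z$ and its mouth.
\end{lemma}

\begin{proof}
First take $\eps=1$, and let $\mathcal M(R)=\sup_{\varrho\ge R}P$ for $R\ge2$.
Comparison with the Dirichlet flow in $\{x_1>0\}$ gives
$\mathcal M(R)\ge cR^{-N-1}$. Hence $R^{N+2}\mathcal M(R)\to\infty$. Along a
sequence $R\to\infty$, we therefore have
$s^{N+2}\mathcal M(s)\le2R^{N+2}\mathcal M(R)$ for $2\le s\le R$. Passing to
$P(Rx,R^2t)/\mathcal M(R)$ gives \eqref{Pup} with $\eps=1/R$.

The rescaled function, extended by zero to $t<0$, is subcaloric away from the
mouth at time zero. By the maximum principle, $P\ge\frac12$ at some point with
$\varrho=1$. On the backward cylinder of radius $\frac14$ at this point, $P$ is
bounded by \eqref{Pup}. The mean value inequality now gives \eqref{Plow}.

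Next let $T_0=T+\frac12$, $I=(2\kappa T_0,2\kappa T_0+1)$ and
$f^0=\varphi(x')e^{-\kappa x_1}\ind{I}(-x_1)$. By separation of variables, the
outward flux of $e^{s\Delta_Z}f^0$ through the mouth is $J(s)\varphi$, where
\[
J(s)=\int_I\frac y{\sqrt{4\pi s^3}}\,e^{-(y-2\kappa s)^2/(4s)}\,dy ;
\]
in this formula only, $\pi$ is the usual constant. Duhamel's formula gives
\eqref{Duhamel}. For $\mu<\kappa^2$,
\[
\int_0^\infty e^{\mu s}J(s)\,ds=\int_Ie^{y(\kappa-\sqrt{\kappa^2-\mu})}\,dy .
\]
This equals $1$ for $\mu=0$, and tends to $e^{\mu T_0}$ as $\eps\to0$ for each real
$\mu$. So $J$ concentrates at $T_0$, and the two bounds on $J$ follow.
\end{proof}

\section{Nonuniqueness below the threshold}\label{sec:nonunique}

We first build one stage of the example, at a fixed scale. Put
$\Gamma=2^{\ell+1}$. Constants $c,C$ depend only on $N,p,\alpha,\Gamma$. A radius
$L\ge3$ will depend only on $N$. After $L$ we choose, in this order, a large
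$\Lambda$, a large $\Lambda'$, a small $b$, and a small $\eps$ from the sequence
in Lemma~\ref{lem:pulse}. Set
\[
T=R^2=\Lambda'b^{-p}.
\]
Since $R\gg b^{-1/N}$, there are points $y_1,\dots,y_M\in B_{R/8}(Re_2)$ with
mutual distances at least $b^{-1/N}$, with $cbR^N\le M\le CbR^N$, and with distinct
projections $y_i'$. Put $Z_i=y_i+Z$, $\Sigma_i=y_i+\Sigma$ and
$\mathcal Z=\bigcup_i\overline{Z_i}$. Let $\mathcal C$ be the union of the closed
cylinders of radius $4\eps$ about the lines $x'=y_i'$ and $x'=2y_i'$. The function
\[
\omega(x)=\frac1{|\log\eps|}\sum_i\Big(\log\frac{20NR}{|x'-y_i'|}
+\log\frac{20NR}{|x'-2y_i'|}\Big)
\]
is positive and superharmonic on $\{|x'|<10NR\}$, because $N\ge3$. It is at least
$1$ on $\mathcal C$.

Let $O_i=(B_L(y_i)\cup Z_i)\setminus(\Sigma_i\cup\bigcup_{j\ne i}\overline{Z_j})$.
In coordinates centered at $y_i$, the maximum principle and \eqref{Pup} give
\[
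P-e^{t\Delta_{O_i}}\pi\le2(|x|^2+2Nt)/L^2+C'\omega\qquad\text{in }O_i,
\]
where $C'$ depends on the points $y_j$ but not on $\eps$. Fix $L$ large, and let
$\eps$ be small. Then \eqref{Plow} holds for $e^{t\Delta_{O_i}}\pi$ with the constant
$c_0/2$. By \eqref{Duhamel} and Jensen's inequality,
\[
\int_T^{T+2}\!\!\int_{B_2(y_i)}\min\{1,e^{t\Delta_{O_i}}f^0(\cdot-y_i)\}\,dx\,dt\ge c_0/4 .
\]
Exhaust $O_i$ and $f^0$ from within, and average in $t$. We find open sets
$O_i'\Subset O_i$, functions $f_i\in C_c^\infty(O_i'\cap Z_i)$ with
$0\le f_i\le f^0(\cdot-y_i)$, and a time $t_1\in(T,T+2)$ such that
\begin{equation}\label{hmass}
h:=\sum_i\min\{1,e^{t_1\Delta_{O_i'}}f_i\}\,\ind{B_2(y_i)\setminus\mathcal C}
\quad\text{satisfies}\quad\int h\,dx\ge cM .
\end{equation}
Set $f=\sum_if_i$.

Choose $K$ so that all $O_i'$ and $B_{L+4}(y_i)$ lie in $\{x_1>1-K\}$. Cut the tubes
at $x_1=-K$. Let $\Sigma^*$ be the union of their remaining lateral walls and their
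caps at $x_1=-K$, and put
\[
G=\bigcup_i\big(B_{L+3}(y_i)\cup(Z_i\cap\{x_1>-K\})\big)\setminus\Sigma^* .
\]
Let $\mathcal W\subset\mathcal C$ be an open neighborhood of $\Sigma^*$, of width less
than $\eps$, that misses every $O_i'$. For an open set $I_\mu\subset(L,L+4)$, define
\[
S_\mu=\{x\notin\mathcal Z:\ |x-y_i|\in I_\mu\text{ for some }i\},\qquad
D_\mu=\mathcal W\cup S_\mu .
\]
Then $D_\mu$ misses every $O_i'$. The bounded sets $G$ and $D_\mu$ lie in the slab
$\{\frac34R<x_2<\frac54R\}$.

The first lemma says that a stage starting from $A=0$ lets nothing out.

\begin{lemma}\label{lem:confine}
For every sufficiently large $\mu$, the set $I_\mu$ can be chosen so that
$\mu|I_\mu|\le C$, $\partial G\subset D_\mu$, and the following holds. There is a
fixed neighborhood of $\partial G$ on which every subsolution in $G\times(0,t_*)$,
$t_*\le\infty$, with coefficient $\mu\ind{D_\mu}$, zero boundary values and data
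$(f,0)$ vanishes.
\end{lemma}

\begin{proof}
Let $w$ be subcaloric in $G$, with zero boundary values and datum $f$. Write $w_i$
for its restriction to $B_{L+3}(y_i)\setminus\mathcal Z$, extended by zero. This set
lies in a component of $G$ contained in $(B_{L+3}(y_i)\cup Z_i)\setminus\Sigma_i$.
The latter set lies in a slab of width $2L+6$. By \eqref{Pup}, the flow of the
translate of $\pi$ in it is therefore at most $Ce^{-ct}$ for $|x-y_i|\ge1$, where
we may take $c\le1$. Hence \eqref{Duhamel} gives
\begin{equation}\label{wi}
w_i\le Ce^{-c|t-T|}\qquad(|x-y_i|\ge1).
\end{equation}
Fix $a_0$ such that Lemma~\ref{lem:finite}(ii) applies to this bound with
$\varrho=1$. It depends only on $N,p,\alpha$.

Since $G$ is bounded, $w$ also decays exponentially on all of $G$.
For large $\mu$, Lemma~\ref{lem:finite}(ii), applied in $\mathcal W$, shows that the
subsolutions in question vanish on a fixed neighborhood of $\Sigma^*$. Fix such a
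$\mu>\max\{a_0,1\}$, and take
\[
I_\mu=\Big(L+3-\frac1\mu,\ L+3+\frac1\mu\Big)\cup
\bigcup_{l=0}^{2n-1}\Big(L+\frac ln,\ L+\frac{l+a_0/\mu}n\Big),
\]
with $n$ to be chosen. Then $\mu|I_\mu|=2+2a_0$ and $\partial G\subset D_\mu$. As
$n\to\infty$, the coefficient converges weakly-$*$ to a function $\bar a$, and
$\bar a\ge a_0$ on $\{L<|x-y_i|<L+2\}\setminus\mathcal Z$.

Let $z^{n,\eta}$ be the regular Dirichlet solution in $G$ with data $(f,\eta)$. It
dominates all the subsolutions in question. Fix $T'<\infty$. By \eqref{energy} and
compactness, $z^{n,\eta}$ converges in $L^2(G\times(0,T'))$, as $n\to\infty$, to the
regular solution $z^\eta$ with coefficient $\bar a$. As $\eta\downarrow0$, the
functions $z^\eta$ decrease to some $z$. By \eqref{energy} and Fatou's lemma, $z$ is
a subsolution with coefficient $\bar a$ and data $(f,0)$. The datum $f$ is attained
because $\bar a=0$ near its support. By \eqref{wi} and the choice of $a_0$, the
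function $z_i$ vanishes near $|x-y_i|=L+1$. By the maximum principle it then vanishes
for $|x-y_i|>L+1$.

Choosing $\eta$ small and then $n$ large, we thus make the $L^2$ norm of $w_i$ on
$\{|x-y_i|>L+1\}\times(0,T')$ arbitrarily small, uniformly in $w$. Since $w_i$ is
subcaloric there with zero initial values, it is uniformly small on
$\{|x-y_i|\ge L+2\}\times(0,T')$. Take $T'$ large and use \eqref{wi} for $t\ge T'$.
For any prescribed $U>0$, we can then choose $n$ so that
\[
w_i\le Ue^{-c|t-T|/2}\qquad(|x-y_i|\ge L+2).
\]
For small $U$, Lemma~\ref{lem:finite}(ii) in the shell $||x-y_i|-L-3|<1/\mu$ gives
$w_i=0$ on a fixed neighborhood of $\partial B_{L+3}(y_i)$.
\end{proof}

We fix these sets $I_\mu$. The next lemma says that if $A$ is already large on the
layers of one stage, it becomes large on those of the next. Let
\[
Q=\{0.7R<x_2<2.7R,\ |x_j|<R\text{ for }j\ne2\},\qquad B^*=B_{R/20}(1.4Re_2).
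\]
For large $\mu$ and $\mu'$, introduce the measures
\[
d\sigma_1=\mu\ind{S_\mu}(x)\,dx,\qquad
d\sigma_2=\Gamma^{1-\alpha}\mu'\ind{S_{\mu'}}(x/2)\,dx .
\]
Their masses are at most $CM$.

\begin{lemma}\label{lem:trigger}
The parameters $\Lambda,\Lambda',b,\eps$ can be chosen so that the following holds
for all large $\mu,\mu'$. Let $(u,A)$ be a regular solution in a domain containing
$\overline Q\cup\overline G$, with $u(0)\ge f$. Suppose that in
$\{0.7R<x_2<2.7R\}$ its coefficient is
$\mu\ind{D_\mu}(x)+\Gamma^{1-\alpha}\mu'\ind{D_{\mu'}}(x/2)$. If
\begin{equation}\label{in}
\sigma_1(\{A(T)<\Lambda\})\le M\Lambda^{-2},
\end{equation}
then $u\ge cb$ on $B^*\times(2T+2,3T)$, and
\begin{equation}\label{out}
\sigma_2(\{A(4T)<4\Gamma^p\Lambda\})\le M\Lambda^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
The coefficient vanishes in each $O_i'$, so $u(t_1)\ge h$. Let $(z,\tilde A)$ be the
regular Dirichlet solution in $(Q\setminus\mathcal C)\times(0,2T)$ with the same
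coefficient and with data $(h,\min\{A(t_1),\Lambda\})$. Then $u(t_1+t)\ge z(t)$ by
Lemma~\ref{lem:comp}. In $Q\setminus\mathcal C$ the coefficient is the density of
$\sigma_1+\sigma_2$. Split the reaction term of $z$ accordingly as
$\mathcal R_1+\mathcal R_2$.

Comparison with the heat flow of $h$ in $\R^N$ gives
\[
z\le C\big((1+t)^{-N/2}+b\big),\qquad
z\le Ct\ \text{ on }\operatorname{supp}(\sigma_1+\sigma_2),\qquad
z\le Cb\ \text{ on }\operatorname{supp}\sigma_2 .
\]
By the second bound, \eqref{smallA} and \eqref{energy},
\begin{equation}\label{lowA}
\iint_{\{\tilde A\le\eta\}}(\mathcal R_1+\mathcal R_2)\le CM\eta^{\theta\alpha}
\qquad(0<\eta<1).
\end{equation}
We take $b$ so small that $b^rT=\Lambda'b^\alpha\le1$. Then
$\int_0^{2T}z^r\,dt\le C$ at every point. Use \eqref{lowA} with $\eta=1/\Lambda$.
Outside the exceptional set in \eqref{in} we have $\tilde A\ge\Lambda$. Therefore
\[
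\|\mathcal R_1\|_1\le CM\Lambda^{-\theta\alpha}+CM\Lambda^{-1}+C\Lambda\cdot M\Lambda^{-2}
\le CM\Lambda^{-\theta\alpha}.
\]
By the third bound,
$\|\mathcal R_2\|_1\le CM(\eta^{\theta\alpha}+\Lambda'b^\alpha/\eta)$ for all
$0<\eta<1$. Hence $\|\mathcal R_2\|_1=o(1)M$, where $o(1)$ refers to $b\to0$ with
$\Lambda'$ fixed.

Let $\mathcal H$ be the heat potential in $\R^N$. Since $h\le1$, the maximum principle gives
\[
z\ge e^{t\Delta_Q}h-\omega-\mathcal H\mathcal R_1-\mathcal H\mathcal R_2\qquad\text{in }Q .
\]
On $B^*\cup\operatorname{supp}\sigma_2$ and for $T\le t\le2T$, scaling and
\eqref{hmass} give $e^{t\Delta_Q}h\ge c_1b$ with $c_1=c_1(N)>0$. This set is at
distance at least $cR$ from $\operatorname{supp}\sigma_1$. So on it
$\mathcal H\mathcal R_1\le CR^{-N}\|\mathcal R_1\|_1\le Cb\Lambda^{-\theta\alpha}$.
Fix $\Lambda$ so that this is at most $c_1b/4$, and put
$\Lambda'=4\Gamma^p\Lambda(2/c_1)^p$. On $B^*$ we likewise have
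$\mathcal H\mathcal R_2=o(1)b$, and $\omega\to0$ there as $\eps\to0$. This proves the
lower bound for $u$.

By Newton's theorem, the Newtonian potential of $\sigma_2$ is at most
\[
C\sum_i(1+|x-2y_i|)^{2-N}\le C(1+bR^2)\le CbT .
\]
Consequently,
\[
\int\Big(\frac1T\int_T^{2T}\mathcal H\mathcal R_2\,dt\Big)d\sigma_2
\le Cb\|\mathcal R_2\|_1=o(1)\,bM .
\]
For fixed $b$, we also have $\int\omega\,d\sigma_2\to0$ as $\eps\to0$, uniformly in
$\mu'$. Indeed, the logarithm of the distance to a line has uniformly bounded
averages over the spheres involved. Choose $b$ and then $\eps$ small. By Chebyshev's
inequality,
\[
\frac1T\int_T^{2T}z\,dt\ge\frac{c_1b}2
\]
outside a set of $\sigma_2$-measure at most $M\Lambda^{-2}$. At such points Jensen's
inequality gives $A(4T)\ge T(c_1b/2)^p=4\Gamma^p\Lambda$, which is \eqref{out}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonunique}]
We may assume that $0\in\Omega$. Put $\mu_n=\Gamma^{n(1-\alpha)}/q$, which tends to
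infinity. For a large $n_0$, define
\[
F_n(x)=\Gamma^{-n}f(2^nx),\qquad u_0=\sum_{n\ge n_0}F_n,\qquad
D=\bigcup_{n\ge n_0}2^{-n}D_{\mu_n},\qquad G_n=2^{-n}G .
\]
Different stages lie in disjoint slabs, and all lie in a small ball about the origin.
The series converges in $C^\ell$ because $\Gamma=2^{\ell+1}$, and $u_0=0$ on $D$. Since
$D$ is open, there is $0\le v_0\in C_c^\infty(\Omega)$ with $\{v_0>0\}=D$. So
\eqref{data} holds. The change of variables
\begin{equation}\label{scale}
(z,A)\longmapsto\big(\Gamma^nz,\ 4^n\Gamma^{np}A\big)(2^{-n}x,4^{-n}t)
\end{equation}
turns \eqref{S} with coefficient $\ind{D}/q$ into \eqref{S} with coefficient
$\mu_n\ind{2^nD}$. For $n>n_0$, the latter has the form required in
Lemma~\ref{lem:trigger}, with $\mu=\mu_n$ and $\mu'=\mu_{n-1}$.

Fix $k$. The regular solution $u_k$ has $A\ge1/(qk\|v_0\|_\infty^q)$ on $D$. In the
variables \eqref{scale}, it therefore satisfies \eqref{in} for all large $n$. Moreover,
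\eqref{out} at stage $n$ implies \eqref{in} at stage $n-1$, since rescaling multiplies
the measure by $2^{-N}\Gamma^{\alpha-1}<1$. By downward induction, \eqref{in} holds at
stage $n_1=n_0+1$. Hence $u_k\ge cb\Gamma^{-n_1}$ on
\[
\mathcal O=2^{-n_1}B^*\times4^{-n_1}(2T+2,3T).
\]
This bound is independent of $k$, so it also holds for $u$. Note that $2^{-n_1}B^*$
meets none of the sets $G_n$.

Now let $w$ be a weak solution whose datum is the sum of finitely many $F_n$. Let $G'$
be the union of the corresponding $G_n$. We claim that $w$ vanishes outside a fixed
compact subset of $G'$ for all time. Let $t_*$ be the supremum of the times up to which
$w$ vanishes outside some compact subset of $G'$. On $(0,t_*)$,
Lemma~\ref{lem:confine} applies in each $G_n\subset G'$. So if $t_*$ is finite, $w(t_*)$
and $A_w(t_*)$ vanish outside $G'$ and near $\partial G'$. This is also true if $t_*=0$.
The set $\partial G'$ is a compact subset of $D$. By Lemma~\ref{lem:finite}(i), $w$
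vanishes near $\partial G'$ for a short further time. By the maximum principle it then
also vanishes outside $G'$. This contradicts the definition of $t_*$. Thus
$t_*=\infty$, and Lemma~\ref{lem:confine} gives the claim.

Assertion (ii) follows by taking for $u_{0,n}$ the partial sums of the series. For (i),
let $w_n$ be the fast reaction limit with datum $F_n$. It is supported in $G_n$ for all
time. Since these sets are disjoint, $w=\sum_nw_n$ satisfies
$\mathcal F[w]=\sum_n\mathcal F[w_n]$. By \eqref{known} and the bound
$w_n\le\|F_n\|_\infty$, the two series converge in all the norms occurring in the
definition of a weak solution. Hence $w$ is a weak solution with datum $u_0$, and it
vanishes on $\mathcal O$.
\end{proof}

\end{document}
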